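\documentclass[parskip=half,fontsize=11pt]{scrartcl}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A-Posteriori Error Bounds from Simulated Euler Residuals for a Class of Non-Optimal Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computed solutions of dynamic economies are usually accepted when their Euler residuals are small on average along their own simulation. The classical justification, due to Santos (2000), requires a concave planning problem, interior solutions, and residuals that are small on the whole state space. We remove all three requirements for monotone economies with one endogenous state and an arbitrary exogenous Markov state. These include growth models with distortionary taxes, elastic labor, and occasionally binding constraints. If the private return on saving does not exceed the social return, the average policy error along the simulation is at most the average of a computable residual. The inequality holds for errors of any size. Its constant is one, which is optimal, and it fails if the return condition is relaxed by more than the inverse discount factor. For logarithmic utility and inelastic labor we also prove a mean-square bound whose constant depends on the discount factor alone.

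\medskip\noindent\emph{Keywords}: Euler residual, non-optimal economy, a-posteriori estimate, forward-backward equation

\medskip\noindent\emph{MSC 2020}: 91B51, 91B62, 65C20, 39A50
\end{abstract}

\section{Introduction}

We are concerned with the accuracy of computed solutions to coupled forward-backward stochastic difference equations
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
k_{t+1}&=\Gamma(k_t,\lambda_t,z_t),\\
\lambda_t&=\beta\,\E_t\bigl[\Psi(k_{t+1},\lambda_{t+1},z_{t+1})\bigr],
\end{aligned}\right.\qquad t=0,1,2,\ldots
\end{equation}
Here $\beta\in(0,1)$ is a discount factor and $\E_t$ is the conditional expectation given $\mathcal F_t$ on a filtered probability space. The exogenous state $(z_t)$ is an $(\mathcal F_t)$-Markov chain with kernel $P$ on a standard Borel space $Z$. The capital stock $k_t$ is confined to an interval, and $\lambda_t>0$ is its shadow price. At the ends of the interval the second equation, the Euler equation, becomes an inequality. The basic example is
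\begin{equation}\label{eq:coleman}
\Gamma(k,\lambda,z)=f(k,z)-(u')^{-1}(\lambda),\qquad \Psi(k,\lambda,z)=\lambda H(k,z),
\end{equation}
with utility $u$, resources $f$, and private gross return $H$.

If $H=f_k$, then \eqref{eq:system} is the first-order system of a planner. Taxes, markups, and externalities separate $H$ from $f_k$, and the equilibrium is then called non-optimal. Existence theory for such economies was developed by Coleman~\cite{Col}, Greenwood and Huffman~\cite{GH}, and Datta, Mirman, and Reffett~\cite{DMR}.

Following Judd~\cite{Judd}, a numerical solution is judged by its residual in the Euler equation. Simulation-based solvers, from parameterized expectations~\cite{DM} to deep learning~\cite{AGS,MMW}, control this residual only on average, and only at states generated by the candidate solution itself. One therefore needs an estimate of the unobservable policy error in terms of these observable quantities.

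For planning problems, Santos~\cite{San} bounds the policy error by the supremum of the residual over the state space, assuming strong concavity and interiority. Reiter~\cite{Rei} bounds the planner's loss of value by residuals along simulated paths. Duality yields bounds on the welfare loss of individual agents~\cite{KM} and on the policy error in portfolio problems~\cite{Huh}. For the income fluctuation problem, the contraction property in~\cite{LS} gives a bound in terms of a uniform residual. All these results concern optimization problems.

Much less is known for non-optimal equilibria. Kubler and Schmedders~\cite{KS} show that approximate equilibria can be far from exact ones, and interpret them as equilibria of perturbed economies. Kubler~\cite{Kub} gives a sufficient condition for closeness, to be checked on a neighborhood of the approximation. Judd, Maliar, and Maliar~\cite{JMM} derive lower bounds on the error. Recently, Schaab and Scheidegger~\cite{EWM} have stressed that solutions trained on their own simulation can be self-confirming. Scheidegger and Surbek~\cite{SS} ask when small simulated residuals identify the right solution. They prove optimality in concave programs when the residuals vanish exactly, and they bound the error in long-run capital to first order. To our knowledge, no upper bound on the policy error of a non-optimal economy in terms of average simulated residuals has been available, even for~\eqref{eq:coleman}.

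We prove such a bound in Theorem~\ref{thm:main}. It requires neither small shocks nor small taxes, and no regularity of the computed solution. It implies mean-square estimates and an exact, pathwise counterpart of the first-order bound of~\cite{SS} (Corollary~\ref{cor:main}). Theorem~\ref{thm:crra} gives a bound that does not use any curvature of the technology. The endogenous state is one-dimensional throughout. In heterogeneous-agent models our results thus cover each household's response to the computed prices, but not the error in those prices.

The proof evaluates the exact policy along the computed forward path, which leaves a purely backward inequality. This decoupling technique is used by Bender and Flierl~\cite{BF} to obtain a-posteriori estimates for strongly coupled forward-backward SDEs with non-degenerate noise on a finite horizon. Here the horizon is infinite and the policy has kinks. We measure the deviation by the area enclosed between the computed point and the graph of the exact policy. For a planner this area is a Fenchel--Young gap, and our inequality combines the duality majorant of convex variational problems~\cite{Rep} with the performance difference identity~\cite{KL}. The new observation is that the area still contracts backward in time when there is no planner.

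Section~\ref{sec:setting} fixes the assumptions, and Section~\ref{sec:results} states the error bounds. Section~\ref{sec:examples} gives applications and shows that the bounds are sharp. Section~\ref{sec:proofs} contains the proofs. In Section~\ref{sec:sufficient} the required exact equilibrium is constructed from conditions on the primitives.

\section{Framework and Standing Assumptions}\label{sec:setting}

Let $I$ be an interval with endpoints $0$ and $\bar k\in(0,\infty]$, and let $I^\circ=(0,\bar k)$. Integrals $\int_a^b$ are oriented, $a^\pm=\max\{\pm a,0\}$, and $\Leb$ is Lebesgue measure. The following is assumed throughout.

\begin{assumption}\label{ass:main}
The functions $\Gamma\colon I\times(0,\infty)\times Z\to\mathbb R$ and $\Psi\colon I^\circ\times(0,\infty)\times Z\to[0,\infty)$ are measurable. For every $z$ they are continuous in $(k,\lambda)$ and locally Lipschitz on $I^\circ\times(0,\infty)$, and:
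\begin{itemize}
\item[(i)] $\Gamma$ is nondecreasing in $k$ and in $\lambda$, while $\Psi$ is nonincreasing in $k$ and nondecreasing in $\lambda$;
\item[(ii)] $\Psi_\lambda\le\Gamma_k$ for almost every $(k,\lambda)$.
\end{itemize}
\end{assumption}

Partial derivatives are set to zero where they do not exist.

\begin{remark}\label{rem:rescale}
In~\eqref{eq:coleman}, conditions (i) and (ii) say that the private return is nonincreasing in capital and at most the social return $f_k$. Only the product $\beta\Psi$ enters~\eqref{eq:system}. After rescaling $\Psi$, it therefore suffices that $\beta\Psi_\lambda\le b\,\Gamma_k$ for some $b<1$.
\end{remark}

For a measurable $\Lambda\colon I\times Z\to(0,\infty)$, put
\[
Q_\Lambda(y,z)\coloneqq\beta\int\Psi\bigl(y,\Lambda(y,z'),z'\bigr)P(z,\mathrm dz')\in[0,\infty],\qquad y\in I^\circ.
\]

\begin{definition}
A measurable $\Lambda$, nonincreasing in $k$, is a \emph{monotone equilibrium} if the policy $g(k,z)\coloneqq\Gamma(k,\Lambda(k,z),z)$ takes values in $I$ and $Q=Q_\Lambda$ satisfies, for all $k\in I$, $y\in I^\circ$, and $z\in Z$,
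\begin{equation}\label{eq:E}
Q(y,z)\ge\Lambda(k,z)\ \text{ if }y<g(k,z),\qquad Q(y,z)\le\Lambda(k,z)\ \text{ if }y>g(k,z).
\end{equation}
\end{definition}

Since $Q$ is nonincreasing in $y$, the Euler equation with complementary slackness implies~\eqref{eq:E}. The two are equivalent when $Q$ is continuous in $y$.

\begin{lem}\label{lem:g}
The policy $g$ of a monotone equilibrium is nondecreasing in $k$.
\end{lem}
\begin{proof}
We suppress $z$. Suppose that $k_1<k_2$ and $g(k_2)<y<g(k_1)$. Then $\Lambda(k_1)\le Q(y)\le\Lambda(k_2)$. Monotonicity of $\Gamma$ gives $g(k_1)\le g(k_2)$, a contradiction.
\end{proof}

\section{Error Bounds for a Simulated Solution}\label{sec:results}

A \emph{computed plan} is an adapted process $(k_t,\lambda_t)$ in $I\times(0,\infty)$ that satisfies the first equation of~\eqref{eq:system}. It may be produced by any algorithm and need not be Markov. A \emph{test process} is any adapted process $\mu_t>0$; the simplest choice is $\mu=\lambda$. Using a regular conditional distribution, define
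\[
q^\mu_t(y)\coloneqq\beta\,\E_t\bigl[\Psi(y,\mu_{t+1},z_{t+1})\bigr],\qquad y\in I^\circ.
\]
The \emph{Euler residual} is $\varepsilon_t\coloneqq q^\lambda_t(k_{t+1})/\lambda_t-1$ if $k_{t+1}\in I^\circ$. At an endpoint we use the one-sided limit of $q^\lambda_t$ and discard the sign allowed by the constraint. That is, we take the maximum of this expression with $0$ if $k_{t+1}=0$, and its minimum with $0$ if $k_{t+1}=\bar k$. In every case,
\begin{equation}\label{eq:eps}
q^\lambda_t(y)\ge(1+\varepsilon_t)\lambda_t\ \text{ if }y<k_{t+1},\qquad
q^\lambda_t(y)\le(1+\varepsilon_t)\lambda_t\ \text{ if }y>k_{t+1}.
\end{equation}

Fix a monotone equilibrium $\Lambda$ and write $\Lambda_t\coloneqq\Lambda(k_t,z_t)$. We measure the \emph{policy error} at the visited state by
\[
L_t\coloneqq D_t(\Lambda_t),\qquad\text{where}\quad
D_t(l)\coloneqq\int_{\lambda_t}^{l}\bigl(\Gamma(k_t,s,z_t)-k_{t+1}\bigr)\dd s\ge0.
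\]
This is a squared error. It vanishes exactly when $k_{t+1}=g(k_t,z_t)$. If $\Gamma(k_t,\cdot,z_t)$ is $M$-Lipschitz between $\lambda_t$ and $\Lambda_t$, then $L_t\ge|k_{t+1}-g(k_t,z_t)|^2/(2M)$. In~\eqref{eq:coleman}, with computed consumption $c_t$ and exact consumption $C_t$ at the same state,
\begin{equation}\label{eq:bregman}
L_t=u(C_t)-u(c_t)-u'(C_t)(C_t-c_t).
\end{equation}

For a measurable function $h$ on $I^\circ$ and $k\in I$, let
\[
[h]^<_k\coloneqq\int_0^k h(y)^+\dd y,\qquad [h]^>_k\coloneqq\int_k^{\bar k}h(y)^-\dd y,\qquad [h]_k\coloneqq[h]^<_k+[h]^>_k.
\]
The residuals in our main estimate are
\[
A_t\coloneqq D_t(\mu_t),\qquad B_t\coloneqq[\mu_t-q^\mu_t]_{k_{t+1}}.
\]
Neither involves $\Lambda$, and $A_t=0$ if $\mu=\lambda$. Geometrically, $B_t$ is the deadweight-loss triangle between the curve $q_t^\mu$, the price $\mu_t$, and the quantity $k_{t+1}$. As $y$ varies, $\mu_{t+1}$ stays at its simulated value. So the computed policy is never evaluated off its own reachable states.

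We write $\langle X\rangle\coloneqq\limsup_{n}\frac1n\sum_{t<n}\E[X_t]$. For a stationary simulation this is the mean under its own invariant law.

\begin{theorem}\label{thm:main}
Let $\bar k<\infty$. For every monotone equilibrium, computed plan, and test process, and all $\rho\in[\beta,1]$ and $n\ge1$,
\[
\sum_{t=0}^{n-1}\rho^t\,\E[L_t]\le\sum_{t=0}^{n}\rho^t\,\E[A_t+B_t]+\rho^n\,\bar k\,\E[\mu_n+\Lambda_n].
\]
In particular, if $\sup_t\E[\mu_t+\Lambda_t]<\infty$, then
\begin{equation}\label{eq:main}
\sum_{t=0}^\infty\beta^t\,\E[L_t]\le\sum_{t=0}^\infty\beta^t\,\E[A_t+B_t]
\qquad\text{and}\qquad
\langle L\rangle\le\langle A+B\rangle .
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] Some condition at infinity is necessary, since Euler paths that violate transversality have zero residuals. In the setting of Proposition~\ref{prop:exist}, the condition holds whenever $\mu_t$ is bounded and $k_t$ is bounded away from zero.
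\item[(b)] The initial state is arbitrary. To certify the policy at a counterfactual state, one starts the simulation there and uses the first inequality in~\eqref{eq:main}.
\end{itemize}
\end{remark}

\begin{cor}\label{cor:main}
Let $\bar k<\infty$ and $\sup_t\E[\lambda_t]<\infty$.
\begin{itemize}
\item[(a)] Suppose that $\sup_t\E[\Lambda_t]<\infty$ and that $y\mapsto q^\lambda_t(y)+\eta_t\lambda_ty$ is nonincreasing for an adapted process $\eta_t>0$. Then
\[
\langle L\rangle\le\bigl\langle\lambda\varepsilon^2/(2\eta)\bigr\rangle .
\]
\item[(b)] Let $\Lambda^{(1)},\Lambda^{(2)}$ be monotone equilibria for the same $\Gamma,\Psi$ and discount factors $0<\beta_1\le\beta_2<1$, with $\sup_t\E[\Lambda^{(i)}(k_t,z_t)]<\infty$. Let $k^{(i)}_t$ be their capital paths, started at $k_0$ and driven by $(z_t)$. If $\beta/\beta_2\le1+\varepsilon_t\le\beta/\beta_1$ for all $t$, then almost surely
\[
k^{(1)}_t\le k_t\le k^{(2)}_t\qquad\text{for all }t.
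\]
\end{itemize}
\end{cor}

Part (a) needs strictly diminishing returns, which a price-taking household does not face. For isoelastic utility we can do without them, and without a bound on capital.

\begin{assumption}\label{ass:crra}
The economy has the form~\eqref{eq:coleman} with $u'(c)=c^{-\gamma}$, $\gamma>0$, and $H>0$. Either $I=[0,\infty)$ and $f(0,z)>0$ for all $z$, or $I=(0,\infty)$ and $f(0+,z)=0$ for all $z$. For some $\theta\in(0,1)$,
\[
\beta\int H(y,z')^{1-\gamma}P(z,\mathrm dz')\le\theta^\gamma\qquad\text{for all }y>0,\ z\in Z.
\]
\end{assumption}

The last condition holds with $\theta=\beta$ if $\gamma=1$, and with $\theta=\beta^{1/\gamma}$ if $\gamma>1$ and $H\ge1$. Proposition~\ref{prop:crra} provides an equilibrium consumption function $C$. Put $x_t\coloneqq f(k_t,z_t)$, $c_t\coloneqq\lambda_t^{-1/\gamma}$, and $C_t\coloneqq C(x_t,z_t)$. Define
\[
\varphi_\gamma(a)\coloneqq\int_1^a(1-s^{-1/\gamma})\dd s\quad(a>0),\qquad \varphi_\gamma(a)\coloneqq\infty\quad(a\le0),
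\]
so that $D_t(a\lambda_t)=c_t^{1-\gamma}\varphi_\gamma(a)$ for $a>0$, and $\varphi_1(a)=a-1-\log a$. Finally, let
\[
\tilde R_t\coloneqq\frac{\theta(1-\beta)}{\beta(1-\theta)}\,c_t^{1-\gamma}\,\varphi_\gamma\Bigl(1+\frac{\varepsilon_t}{1-\beta}\Bigr),\qquad
R_t\coloneqq\begin{cases}\tilde R_t,&\varepsilon_t\ge0,\\ \min\{\tilde R_t,\lambda_tk_{t+1}|\varepsilon_t|\},&\varepsilon_t<0.\end{cases}
\]

\begin{theorem}\label{thm:crra}
Under Assumption~\ref{ass:crra}, every computed plan satisfies, for all $n\ge1$,
\[
\sum_{t<n}\E\Bigl[c_t^{1-\gamma}\varphi_\gamma\bigl((c_t/C_t)^\gamma\bigr)\Bigr]\le\sum_{t<n}\E[R_t]+\frac{\E[\lambda_nx_n]}{(1-\theta)^{1+\gamma}}.
\]
If $\gamma=1$ and $c_t\ge(1-\beta)x_t$ for all $t$, then
\begin{equation}\label{eq:log}
\sum_{t<n}\E\Bigl[\frac{c_t}{C_t}-1-\log\frac{c_t}{C_t}\Bigr]\le\frac{2}{(1-\beta)^2}\sum_{t<n}\E[\varepsilon_t^2]+\frac1{(1-\beta)^3}.
\end{equation}
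\end{theorem}

For $\gamma=1$ the exact policy satisfies $C(x,z)\ge(1-\beta)x$, so this restriction can be built into the approximation. The constants in~\eqref{eq:log} do not depend on the technology, the taxes, or the shocks.

\section{Examples}\label{sec:examples}

\begin{example}[Taxes and elastic labor]
Let $F(k,n,z)=a(z)k^\alpha n^{1-\alpha}$ with $\alpha\in(0,1)$ and $a$ bounded away from $0$ and $\infty$. Capital depreciates at rate $\delta\in(0,1]$. Capital and labor income are taxed at rates $\tau(z),\sigma(z)\ge0$, bounded away from $1$, and the revenue is rebated lump sum. Utility is $u(c)-v(n)$, with $u$ and $v$ twice continuously differentiable. We assume $u''<0$, $u'(0+)=\infty$, $u'(\infty)=0$, and $v'\ge0$, $v''>0$, $v'(1-)=\infty$. Hours $n=n(k,\lambda,z)$ solve $v'(n)=\lambda(1-\sigma)F_n$, and
\[
\Gamma=F+(1-\delta)k-(u')^{-1}(\lambda),\qquad \Psi=\lambda\bigl(1-\delta+(1-\tau)F_k\bigr).
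\]
Implicit differentiation gives $n_\lambda>0$, $0<n_k\le-F_{kn}/F_{nn}$, and $F_nn_k=\lambda F_{kn}n_\lambda$. Hence $\Psi_k\le0$ by concavity of $F$, and
\[
\Psi_\lambda=1-\delta+(1-\tau)(F_k+F_nn_k)\le1-\delta+F_k+F_nn_k=\Gamma_k.
\]
So Assumption~\ref{ass:main} holds. Assumption~\ref{ass:exist} below holds on $I=(0,\bar k]$ if $\sup_za(z)\bar k^\alpha\le\delta\bar k$.

To indicate the size of the bound, take inelastic labor, $u=\log$, and constant $a$ and $\tau$. Near the steady state, Corollary~\ref{cor:main}(a) bounds the root mean square of $\log(c_t/C_t)$, to leading order, by $(\beta c|H_k|)^{-1/2}$ times that of $\varepsilon_t$. In the linearized model, a constant residual is amplified by $1/(r-1)$, where $r$ is the larger root of $r^2-(1+f_k+\beta c|H_k|)r+f_k=0$. For $(\alpha,\beta,\delta,\tau)=(0.36,0.99,0.025,0.3)$, the guaranteed factor is about $20$ and the attained factor is about $15$.
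\end{example}

\begin{example}[Irreversible investment]
Let output $F(k,z)>0$ be smooth, increasing, and concave in $k$, and require $k_{t+1}\ge(1-\delta)k_t$. Let $\lambda$ be the shadow price of installed capital, so that marginal utility is $m=\max\{\lambda,u'(F)\}$. With a capital income tax $\tau(z)\in[0,1)$,
\[
\Gamma=\bigl(F-(u')^{-1}(\lambda)\bigr)^++(1-\delta)k,\qquad\Psi=m(1-\tau)F_k+(1-\delta)\lambda .
\]
Assumption~\ref{ass:main} holds, because $\Gamma_k-\Psi_\lambda$ equals $\tau F_k$ where the constraint is slack and $0$ where it binds.
\end{example}

\begin{example}[Households in heterogeneous-agent models]
Consider a computed solution of a Krusell--Smith economy~\cite{KrS} with logarithmic utility and no borrowing. Let $z$ consist of a household's idiosyncratic shock, the aggregate shock, and the computed wealth distribution. This state is exogenous to the household, whose budget is given by $f(k,z)=H(z)k+w(z)$ with income $w>0$. The function $C$ satisfies the Euler condition. It also satisfies transversality, because $(x-C)/C\le\beta/(1-\beta)$. It is thus the exact best response to the computed prices, and~\eqref{eq:log} bounds the distance from it.
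\end{example}

\begin{example}[Sharpness]
Let $u=\log$, $I=(0,1]$, $f(k)=k^\alpha$ with $\alpha\in(0,1)$, and $\beta H=bf_k$, where $b>0$ and $s\coloneqq\alpha b<1$. The equilibrium saves the fraction $s$ of output. The plan that saves the fraction $s/(1+\varepsilon)$ has constant Euler residual $\varepsilon$. Start it at its steady state and take $\mu=\lambda$. Then
\[
\frac cC=1+\frac{s\varepsilon}{(1-s)(1+\varepsilon)},\qquad q^\lambda(y)=(1+\varepsilon)\lambda(k/y)^{1-\alpha}.
\]
As $\varepsilon\to0$,
\[
L\sim\frac{s^2\varepsilon^2}{2(1-s)^2},\qquad B\sim\frac{s\,\varepsilon^2}{2(1-s)(1-\alpha)},\qquad \frac LB\to\frac{(1-\alpha)\alpha b}{1-\alpha b}.
\]
For $b=\beta$, the supremum of this limit over $\alpha$ is $(1-\sqrt{1-\beta})^2/\beta$, which tends to $1$ as $\beta\to1$. So the constant one in~\eqref{eq:main} cannot be replaced by a smaller universal constant. For any $b>1$, the limit is unbounded as $\alpha\uparrow1/b$. So no universal constant exists beyond the threshold $b=1$ of Remark~\ref{rem:rescale}.

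Finally, take $\alpha=1$, $b=\beta$, $I=(0,\infty)$, and $\varepsilon\downarrow0$. Then $L/R\to\beta^2$. For $\gamma=1$, the residual $R_t$ in Theorem~\ref{thm:crra} is therefore optimal up to this factor.
\end{example}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:crra}}\label{sec:proofs}

\subsection{The Area Between a Point and the Exact Policy}

Let $\Lambda\colon I\times Z\to(0,\infty)$ be measurable and nonincreasing in $k$. For $\mu>0$, define
\[
\omega(y,\mu,z)\coloneqq\int_{\Lambda(y,z)}^{\mu}\Gamma_k(y,l,z)\dd l,\qquad T(k,\mu,z)\coloneqq[\omega(\cdot,\mu,z)]_k .
\]
Define $T^<$ and $T^>$ in the same way from $[\cdot]^<_k$ and $[\cdot]^>_k$. Thus $T$ is the area, with density $\Gamma_k$, enclosed by the graph of $\Lambda(\cdot,z)$ and the horizontal and vertical lines through $(k,\mu)$.

The first lemma transports this area through the forward equation. We fix $z$ and suppress it.

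\begin{lem}\label{lem:forward}
Suppose that $g(k)=\Gamma(k,\Lambda(k))$ takes values in $I$ and that \eqref{eq:E} holds for some nonincreasing $Q\colon I^\circ\to[0,\infty]$. Put $K(l)\coloneqq\Leb\{y\in I^\circ:Q(y)>l\}$. Then, for all $k,k'\in I$ and $\mu>0$,
\begin{align}
T(k,\mu)&\le\int_{\Lambda(k)}^\mu\bigl(\Gamma(k,l)-K(l)\bigr)\dd l\label{eq:f1}\\
&\le\int_{\Lambda(k)}^\mu\bigl(\Gamma(k,l)-k'\bigr)\dd l+[\mu-Q]_{k'}.\label{eq:f2}
\end{align}
If $\mu\ge\Lambda(k)$, then $T=T^<$, and the last term can be replaced by $[\mu-Q]^<_{k'}$. If $\mu\le\Lambda(k)$, then $T=T^>$, and it can be replaced by $[\mu-Q]^>_{k'}$.
\end{lem}

\begin{proof}
Let $s\in I$. If $\Lambda(s)<l$, then \eqref{eq:E} gives $Q(y)<l$ for $y>g(s)$. If $\Lambda(s)>l$, it gives $Q(y)>l$ for $y<g(s)$. Since $\Gamma$ is nondecreasing in $\lambda$,
\begin{equation}\label{eq:K}
\Lambda(s)<l\ \Rightarrow\ K(l)\le g(s)\le\Gamma(s,l),\qquad
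\Lambda(s)>l\ \Rightarrow\ K(l)\ge g(s)\ge\Gamma(s,l).
\end{equation}

Suppose that $\mu\ge\Lambda(k)$. Then $\omega(s,\mu)\ge0$ for $s>k$, so $T^>=0$. By Tonelli's theorem,
\[
T(k,\mu)=\int_{\Lambda(k)}^\mu\int_{S_l}\Gamma_k(s,l)\dd s\dd l,\qquad S_l\coloneqq\{s\in(0,k):\Lambda(s)<l\}.
\]
The set $S_l$ is empty or an interval with right endpoint $k$. For $l>\Lambda(k)$, \eqref{eq:K} gives $\Gamma(s,l)\ge K(l)$ on $S_l\cup\{k\}$. The inner integral is therefore at most $\Gamma(k,l)-K(l)$, which proves~\eqref{eq:f1}. Moreover,
\[
\int_{\Lambda(k)}^\mu(k'-K(l))\dd l\le\int_0^\mu\Leb\{y\in(0,k'):Q(y)\le l\}\dd l=[\mu-Q]^<_{k'}.
\]

Suppose that $\mu\le\Lambda(k)$. Then $\omega(s,\mu)\le0$ for $s<k$, so $T^<=0$. The same argument, with the intervals $\{s\in(k,\bar k):\Lambda(s)>l\}$ and the second implication in~\eqref{eq:K}, gives
\[
T(k,\mu)\le\int_\mu^{\Lambda(k)}(K(l)-\Gamma(k,l))\dd l .
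\]
This is~\eqref{eq:f1}. Finally,
\[
\int_\mu^{\Lambda(k)}(K(l)-k')\dd l\le\int_\mu^\infty\Leb\{y\in(k',\bar k):Q(y)>l\}\dd l=[\mu-Q]^>_{k'}.\qedhere
\]
\end{proof}

The second lemma transports the area through the Euler equation. It is the only step of the proof of Theorem~\ref{thm:main} that uses Assumption~\ref{ass:main}(ii).

\begin{lem}\label{lem:backward}
Let $\mu$ be a test process, and let $k'\in I$ and $l>0$ be $\mathcal F_t$-measurable. Then
\[
[l-Q_\Lambda(\cdot,z_t)]^<_{k'}\le[l-q^\mu_t]^<_{k'}+\beta\,\E_t\bigl[T^<(k',\mu_{t+1},z_{t+1})\bigr],
\]
and the same holds with the superscript $>$ throughout.
\end{lem}

\begin{proof}
Put
\[
\Delta(y)\coloneqq\Psi(y,\mu_{t+1},z_{t+1})-\Psi\bigl(y,\Lambda(y,z_{t+1}),z_{t+1}\bigr)
=\int_{\Lambda(y,z_{t+1})}^{\mu_{t+1}}\Psi_\lambda(y,s,z_{t+1})\dd s .
\]
Since $0\le\Psi_\lambda\le\Gamma_k$ almost everywhere, in every outcome we have $\Delta(y)^\pm\le\omega(y,\mu_{t+1},z_{t+1})^\pm$ for almost every $y$. Write $Q=Q_\Lambda(\cdot,z_t)$. The Markov property gives the inequalities
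\[
q^\mu_t\le Q+\beta\E_t[\Delta^+],\qquad Q\le q^\mu_t+\beta\E_t[\Delta^-]
\]
in $[0,\infty]$. Hence
\[
(l-Q)^+\le(l-q^\mu_t)^++\beta\E_t[\Delta^+],\qquad (l-Q)^-\le(l-q^\mu_t)^-+\beta\E_t[\Delta^-].
\]
Integrate the first inequality over $(0,k')$ and the second over $(k',\bar k)$, and apply Tonelli's theorem.
\end{proof}

\subsection{The Backward Inequality Along the Computed Path}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_t\coloneqq T(k_t,\mu_t,z_t)$, and note that
\[
\int_{\Lambda_t}^{\mu_t}\bigl(\Gamma(k_t,l,z_t)-k_{t+1}\bigr)\dd l=A_t-L_t .
\]
Apply \eqref{eq:f2} with $k'=k_{t+1}$, and then Lemma~\ref{lem:backward} with $l=\mu_t$. This gives
\begin{equation}\label{eq:step}
T_t+L_t\le A_t+B_t+\beta\,\E_t[T_{t+1}].
\end{equation}
All terms are nonnegative and $\beta\le\rho$. By induction,
\[
\sum_{t<n}\rho^t\E[L_t]\le\sum_{t<n}\rho^t\E[A_t+B_t]+\rho^n\E[T_n].
\]
Both $K(l)$ and $k_{n+1}$ lie in $[0,\bar k]$, so \eqref{eq:f1} yields
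\begin{equation}\label{eq:terminal}
T_n\le A_n-L_n+\bar k\,|\mu_n-\Lambda_n|.
\end{equation}
This proves the first assertion. For~\eqref{eq:main}, take $\rho=\beta$, or take $\rho=1$ and divide by $n$, and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $\mu=\lambda$, so that $A_t=0$.

(a) By~\eqref{eq:eps} and the slope condition,
\begin{align*}
\lambda_t-q^\lambda_t(y)&\le\lambda_t\bigl(-\varepsilon_t-\eta_t(k_{t+1}-y)\bigr)&&\text{for }y<k_{t+1},\\
q^\lambda_t(y)-\lambda_t&\le\lambda_t\bigl(\varepsilon_t-\eta_t(y-k_{t+1})\bigr)&&\text{for }y>k_{t+1}.
\end{align*}
Integrating the positive parts gives $B_t\le\lambda_t\varepsilon_t^2/(2\eta_t)$. Now apply~\eqref{eq:main}.

(b) Form $T_t$, $L_t$, and $\Lambda_t$ from $\Lambda^{(2)}$. In the economy with discount factor $\beta_2$, the function $q^\lambda_t$ is multiplied by $\beta_2/\beta$. By~\eqref{eq:eps}, $[\lambda_t-(\beta_2/\beta)q^\lambda_t]^<_{k_{t+1}}=0$. The one-sided statements of Lemmas~\ref{lem:forward} and~\ref{lem:backward} give
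\[
T^<_t+L_t\mathbf 1_{\{\lambda_t\ge\Lambda_t\}}\le\beta_2\,\E_t[T^<_{t+1}],
\]
where the left-hand side vanishes on $\{\lambda_t<\Lambda_t\}$. By~\eqref{eq:terminal}, $\E[T_n]$ is bounded. Iteration shows that the left-hand side is zero almost surely. So $k_{t+1}=g^{(2)}(k_t,z_t)$ on $\{\lambda_t\ge\Lambda_t\}$. On the complement, $k_{t+1}\le g^{(2)}(k_t,z_t)$ by monotonicity of $\Gamma$. Lemma~\ref{lem:g} and induction give $k_t\le k^{(2)}_t$.

The lower bound follows in the same way from $\Lambda^{(1)}$ and $T^>$, because $[\lambda_t-(\beta_1/\beta)q^\lambda_t]^>_{k_{t+1}}=0$.
\end{proof}

\subsection{Isoelastic Utility}

\begin{proof}[Proof of Theorem~\ref{thm:crra}]
Let $\Lambda$ be the equilibrium of Proposition~\ref{prop:crra}, let $N\coloneqq\theta/(1-\theta)$, and take $\mu=\lambda$. Then $L_t=c_t^{1-\gamma}\varphi_\gamma((c_t/C_t)^\gamma)$. We first show that
\begin{equation}\label{eq:step2}
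T_t+L_t\le R_t+\E_t[T_{t+1}].
\end{equation}
We may assume that the right-hand side is finite. Put
\[
G(l)\coloneqq[l-Q_\Lambda(\cdot,z_t)]_{k_{t+1}}\ge0,\qquad l_0\coloneqq(1+\varepsilon_t)\lambda_t\in(0,\infty).
\]
By~\eqref{eq:eps}, $[l_0-q^\lambda_t]_{k_{t+1}}=0$. Hence Lemmas~\ref{lem:forward} and~\ref{lem:backward} give
\begin{equation}\label{eq:two}
T_t+L_t\le G(\lambda_t),\qquad G(l_0)\le\beta\,\E_t[T_{t+1}].
\end{equation}
It remains to compare $G(\lambda_t)$ with $G(l_0)$.

Let $K$ be as in Lemma~\ref{lem:forward}. By~\eqref{eq:slope}, $K(l)$ is a finite, nondecreasing, $N$-Lipschitz function of $l^{-1/\gamma}$. Therefore $Nl^{-1/\gamma}-K(l)$ is nonincreasing in $l$. By Tonelli's theorem,
\[
G(l)=G(l_0)+\int_{l_0}^l(k_{t+1}-K(s))\dd s .
\]
Since $D_t'(l)=c_t-l^{-1/\gamma}$, the function $G-ND_t$ is concave.

Put $l_1\coloneqq\lambda_t(1+\varepsilon_t/(1-\beta))$, so that $l_0=\beta\lambda_t+(1-\beta)l_1$. If $l_1>0$, then concavity, $D_t(\lambda_t)=0$, and the nonnegativity of $G$ and $D_t$ yield
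\[
G(l_0)\ge G(l_0)-ND_t(l_0)\ge\beta G(\lambda_t)-(1-\beta)ND_t(l_1).
\]
Thus $G(\lambda_t)\le G(l_0)/\beta+\tilde R_t$. This is trivially true if $l_1\le0$, since then $\tilde R_t=\infty$. If $\varepsilon_t<0$, the bound $G'\le k_{t+1}$ also gives $G(\lambda_t)\le G(l_0)+\lambda_tk_{t+1}|\varepsilon_t|$. Together with~\eqref{eq:two}, this proves~\eqref{eq:step2}.

Next we bound $T_n$. If $\lambda_n\ge\Lambda_n$, then $T_n\le\lambda_n\int_0^{k_n}f_k(y,z_n)\dd y\le\lambda_nx_n$. Otherwise, substitute $x=f(y,z_n)$, and use $C(x,z)\ge(1-\theta)x$ and $c_n\le x_n$:
\[
T_n\le\int_{x_n}^\infty\bigl(C(x,z_n)^{-\gamma}-c_n^{-\gamma}\bigr)^+\dd x
\le\int_{c_n}^{c_n/(1-\theta)}\frac{\mathrm dx}{((1-\theta)x)^{\gamma}}
\le\frac{\lambda_nx_n}{(1-\theta)^{1+\gamma}}.
\]
Iterating~\eqref{eq:step2} now proves the first assertion.

Finally, let $\gamma=1$, $\theta=\beta$, and $c_t\ge(1-\beta)x_t$. Then $\lambda_tx_t\le1/(1-\beta)$, so the terminal term is at most $(1-\beta)^{-3}$. Put $\xi=\varepsilon_t/(1-\beta)$. If $\xi\ge-\frac12$, then $R_t\le\xi-\log(1+\xi)\le\xi^2$. If $\xi<-\frac12$, then $R_t\le\lambda_tx_t|\varepsilon_t|\le|\xi|\le2\xi^2$. This gives~\eqref{eq:log}.
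\end{proof}

\section{Sufficient Conditions on the Primitives}\label{sec:sufficient}

It remains to supply the exact equilibria used above. Both constructions are versions of Coleman's monotone time iteration~\cite{Col}. We give the proofs because we need specific bounds on the limits.

\begin{assumption}\label{ass:exist}
We have $I=(0,\bar k]$ with $\bar k<\infty$, and:
\begin{itemize}
\item[(i)] $\Gamma<\bar k$, $\Gamma$ is strictly increasing in $\lambda$, and $\Gamma(k,0+,z)<0$ and $\Gamma(0+,\lambda,z)<0$ for all $k,\lambda,z$;
\item[(ii)] $\sup_z\Psi(k,\lambda,z)<\infty$ for all $k,\lambda$, and $\Psi(k,\lambda,z)\to\infty$ as $\lambda\to\infty$ for all $k,z$;
\item[(iii)] there are arbitrarily small $k_*\in I$ such that $\inf_z\Gamma(k_*,\mu,z)>k_*$ for some $\mu>0$.
\end{itemize}
\end{assumption}

\begin{prop}\label{prop:exist}
Under Assumption~\ref{ass:exist}, there is a monotone equilibrium $\Lambda$ that is bounded on $[k,\bar k]\times Z$ for every $k\in I$. It is continuous in $k$ and satisfies the Euler equation with equality.
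\end{prop}

\begin{proof}
Let $\Lambda^0(k,z)$ be the zero of $\Gamma(k,\cdot,z)$. It is nonincreasing in $k$, bounded on each $[k,\bar k]\times Z$, and tends to infinity as $k\to0$.

Suppose that a measurable $\Lambda^n$ has these three properties. Then $Q^n\coloneqq Q_{\Lambda^n}$ is bounded on each $[k,\bar k)\times Z$, and $Q^n(0+,z)=\infty$. Define
\[
K^n(l,z)\coloneqq\Leb\{y\in I^\circ:Q^n(y,z)>l\},\qquad
\Lambda^{n+1}(k,z)\coloneqq\inf\{l>0:\Gamma(k,l,z)\ge K^n(l,z)\}.
\]
The function $\Lambda^{n+1}$ is measurable, nonincreasing in $k$, and at least $\Lambda^0$. For $(k_*,\mu)$ as in (iii) and $k\ge k_*$, it is at most $\max\{\mu,\sup_zQ^n(k_*,z)\}$. So it has the three properties too. By induction, $\Lambda^n$ is nondecreasing in $n$.

We claim that $\Lambda^{n+1}$ and $Q^n$ satisfy~\eqref{eq:E}. Fix $(k,z)$, suppress $z$, and let $g^{n+1}=\Gamma(k,\Lambda^{n+1}(k))$. If $y<g^{n+1}$, then $y<\Gamma(k,l)<K^n(l)$ for $l$ slightly below $\Lambda^{n+1}(k)$, so $Q^n(y)>l$. If $y>g^{n+1}$, then $y>\Gamma(k,l)\ge K^n(l)$ for $l$ slightly above $\Lambda^{n+1}(k)$, so $Q^n(y)\le l$. Letting $l\to\Lambda^{n+1}(k)$ proves the claim. Since $Q^n(0+)=\infty$, it also follows that $g^{n+1}>0$.

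To bound the sequence, fix $(k_*,\mu)$ as in (iii) and put $\nu\coloneqq\inf_z\Gamma(k_*,\mu,z)-k_*>0$. Let $T^n$ be the area formed from $\Lambda^n$, and let $M_n\coloneqq\sup_zT^n(k_*,\mu,z)$. By~\eqref{eq:f1}, $M_1<\infty$. Apply~\eqref{eq:f2} to $(\Lambda^{n+1},Q^n)$ with $k=k'=k_*$. Then apply Lemma~\ref{lem:backward} to $\Lambda^n$, the constant test process $\mu$, and the chain started at $z$. We obtain
\[
T^{n+1}(k_*,\mu,z)+\nu\bigl(\Lambda^{n+1}(k_*,z)-\mu\bigr)^+\le2\mu\bar k+\bar k\sup_{z'}\Psi(k_*,\mu,z')+\beta M_n .
\]
Hence $M_n$ is bounded, and $\Lambda^n(k_*,z)$ is bounded uniformly in $n$ and $z$.

Let $\Lambda\coloneqq\lim_n\Lambda^n$. Then $g^n\uparrow g$ and $Q^n\uparrow Q_\Lambda$, and~\eqref{eq:E} passes to the limit. Since $\Gamma$ is continuous and strictly increasing in $\lambda$, a downward jump of $\Lambda(\cdot,z)$ would produce a downward jump of $g(\cdot,z)$. Lemma~\ref{lem:g} excludes this. So $\Lambda$ is continuous in $k$, and so is $Q_\Lambda$ by dominated convergence. As $g\in I^\circ$, \eqref{eq:E} gives $\Lambda(k,z)=Q_\Lambda(g(k,z),z)$.
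\end{proof}

In the isoelastic case we need a lower bound on the marginal propensity to consume. For linear budgets the constant $1-\theta$ is familiar from the theory of optimal saving, see~\cite{MT}.

\begin{prop}\label{prop:crra}
Under Assumption~\ref{ass:crra}, there is a measurable $C$ with $(1-\theta)x\le C(x,z)\le x$ such that $\Lambda(k,z)=C(f(k,z),z)^{-\gamma}$ is a monotone equilibrium. With $N=\theta/(1-\theta)$, the function $h\coloneqq Q_\Lambda^{-1/\gamma}$ is positive and finite, and
\begin{equation}\label{eq:slope}
h(y_2,z)-h(y_1,z)\ge(y_2-y_1)/N\qquad\text{for }0<y_1<y_2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of measurable functions $C$ on $(0,\infty)\times Z$ with $C(0+,z)=0$ whose difference quotients in $x$ lie in $[1-\theta,1]$. Fix $C\in\mathcal C$, and define $\Lambda$ and $h$ from it as in the statement. Since $H$ is nonincreasing and $H\le f_k$,
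\[
f(y_2,z)-f(y_1,z)\ge H(y_2,z)(y_2-y_1),\qquad f(y,z)\ge yH(y,z).
\]
The second inequality gives $0<Q_\Lambda(y,z)\le(N/y)^\gamma$. The integrand defining $Q_\Lambda$ is continuous and nonincreasing in $y$, so $h$ is continuous in $y$ by dominated convergence.

Fix $y_1<y_2$ and $z$, and write $H_2=H(y_2,\cdot)$ and $X_i=C(f(y_i,\cdot),\cdot)$. On positive functions of $z'$, consider
\[
\Phi(X)\coloneqq\Bigl(\beta\int H_2(z')X(z')^{-\gamma}P(z,\mathrm dz')\Bigr)^{-1/\gamma}.
\]
This functional is nondecreasing and positively homogeneous. It is superadditive by the reverse Minkowski inequality. We have $X_2\ge X_1+(1-\theta)(y_2-y_1)H_2$. Moreover, $\Phi(X_1)\ge h(y_1,z)$ because $H_2\le H(y_1,\cdot)$, and $\Phi(H_2)\ge1/\theta$ by Assumption~\ref{ass:crra}. Therefore
\[
h(y_2,z)=\Phi(X_2)\ge h(y_1,z)+\frac{1-\theta}{\theta}(y_2-y_1),
\]
which is~\eqref{eq:slope}.

Now define
\[
Y(x,z)\coloneqq\inf\{y>0:y+h(y,z)\ge x\},\qquad (\mathcal TC)(x,z)\coloneqq x-Y(x,z).
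\]
For $x\le h(0+,z)$ we have $\mathcal TC=x$. For larger $x$ we have $x=Y+h(Y,z)$ and $\mathcal TC=h(Y,z)$. By~\eqref{eq:slope}, the difference quotients of $\mathcal TC$ lie between $1/(1+N)=1-\theta$ and $1$. Thus $\mathcal T$ maps $\mathcal C$ into itself, and it preserves the pointwise order.

Starting from $C^0(x,z)=x$, the iterates $C^n=\mathcal T^nC^0$ decrease to some $C\in\mathcal C$. By monotone convergence, the corresponding functions $h^n$ decrease to $h$, and hence $Y^n\uparrow Y$. So $\mathcal TC=C$.

At $x=f(k,z)$ we have $g(k,z)=Y(x,z)$. If $g>0$, then $\Lambda(k,z)=Q_\Lambda(g,z)$. If $g=0$, then $\Lambda(k,z)\ge Q_\Lambda(0+,z)$. In both cases~\eqref{eq:E} holds. When $I=(0,\infty)$, we have $Q_\Lambda(0+,z)=\infty$, so the second case does not occur and $g$ takes values in $I$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGS} M.~Azinovic, L.~Gaegauf, and S.~Scheidegger. Deep equilibrium nets. \emph{International Economic Review} 63 (2022), 1471--1525.
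\bibitem{BF} C.~Bender and B.~S.~Flierl. A deep BSDE method for a class of strongly coupled FBSDEs. arXiv:2609.29285, 2026.
\bibitem{Col} W.~J.~Coleman. Equilibrium in a production economy with an income tax. \emph{Econometrica} 59 (1991), 1091--1104.
\bibitem{DMR} M.~Datta, L.~J.~Mirman, and K.~L.~Reffett. Existence and uniqueness of equilibrium in distorted dynamic economies with capital and labor. \emph{Journal of Economic Theory} 103 (2002), 377--410.
\bibitem{DM} W.~J.~den Haan and A.~Marcet. Solving the stochastic growth model by parameterizing expectations. \emph{Journal of Business \& Economic Statistics} 8 (1990), 31--34.
\bibitem{GH} J.~Greenwood and G.~W.~Huffman. On the existence of nonoptimal equilibria in dynamic stochastic economies. \emph{Journal of Economic Theory} 65 (1995), 611--623.
\bibitem{Huh} J.~Huh. From value bounds to policy-distance and active-face certificates: same-grid duality for constrained dynamic portfolios. arXiv:2608.05901, 2026.
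\bibitem{Judd} K.~L.~Judd. Projection methods for solving aggregate growth models. \emph{Journal of Economic Theory} 58 (1992), 410--452.
\bibitem{JMM} K.~L.~Judd, L.~Maliar, and S.~Maliar. Lower bounds on approximation errors to numerical solutions of dynamic economic models. \emph{Econometrica} 85 (2017), 991--1012.
\bibitem{KL} S.~Kakade and J.~Langford. Approximately optimal approximate reinforcement learning. \emph{Proceedings of ICML} (2002), 267--274.
\bibitem{KM} L.~Kogan and I.~Mitra. Near-rational equilibria in heterogeneous-agent models: a verification method. NBER Working Paper 30111, 2022.
\bibitem{KrS} P.~Krusell and A.~A.~Smith. Income and wealth heterogeneity in the macroeconomy. \emph{Journal of Political Economy} 106 (1998), 867--896.
\bibitem{Kub} F.~Kubler. Verifying competitive equilibria in dynamic economies. \emph{Review of Economic Studies} 78 (2011), 1379--1399.
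\bibitem{KS} F.~Kubler and K.~Schmedders. Approximate versus exact equilibria in dynamic economies. \emph{Econometrica} 73 (2005), 1205--1235.
\bibitem{LS} H.~Li and J.~Stachurski. Solving the income fluctuation problem with unbounded rewards. \emph{Journal of Economic Dynamics and Control} 45 (2014), 353--365.
\bibitem{MT} Q.~Ma and A.~A.~Toda. A theory of the saving rate of the rich. \emph{Journal of Economic Theory} 192 (2021), 105193.
\bibitem{MMW} L.~Maliar, S.~Maliar, and P.~Winant. Deep learning for solving dynamic economic models. \emph{Journal of Monetary Economics} 122 (2021), 76--101.
\bibitem{Rei} M.~Reiter. Estimating the accuracy of numerical solutions to dynamic optimization problems. Computing in Economics and Finance 2000, Paper 254.
\bibitem{Rep} S.~I.~Repin. A posteriori error estimation for variational problems with uniformly convex functionals. \emph{Mathematics of Computation} 69 (2000), 481--500.
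\bibitem{San} M.~S.~Santos. Accuracy of numerical solutions using the Euler equation residuals. \emph{Econometrica} 68 (2000), 1377--1402.
\bibitem{EWM} A.~Schaab and S.~Scheidegger. Equilibrium world models. arXiv:2606.23463, 2026.
\bibitem{SS} S.~Scheidegger and O.~Surbek. Kritik der Neuronalen Vernunft: pathologies and remedies in deep learning for dynamic economic models. arXiv:2612.39990, 2026.
\end{thebibliography}

\end{document}
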